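\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,bm}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\vel}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bPsi}{\bm{\Psi}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rhob}{\overline{\rho}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ini}{\mathrm{in}}

\title[A short existence proof for a phase-field model]{A short existence proof for a phase-field model of organic solar cells}
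\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global existence of weak solutions to the Navier--Stokes Cahn--Hilliard Allen--Cahn system that Pietschmann, Tretmans, and Zamponi proposed for the drying of organic solar cells. The system has unmatched densities, a Flory--Huggins energy, and a degenerate mobility matrix. We obtain the solution as the limit of a single sequence of ordinary differential equations. No time discretization, fixed point argument, singular elliptic problem, or maximum principle is needed. Like the original proof, ours uses the continuity of the viscosity function.
\end{abstract}

\maketitle

\tableofcontents

\textbf{Use of AI:} This paper was written by an AI system.

\section{Introduction}

The active layer of an organic solar cell is made by drying a liquid film in which a polymer and an acceptor are dissolved. The two solutes demix while the solvent leaves the film, and the quality of the device depends on the pattern they form. Pietschmann, Tretmans, and Zamponi~\cite{PTZ} recently derived a model for this process. It couples (i) Navier--Stokes equations with unmatched densities, in the form proposed in~\cite{AGG}, (ii) a degenerate Cahn--Hilliard system for the volume fractions, and (iii) an Allen--Cahn equation for the vapor fraction. Their main result \cite[Thm.~3.7]{PTZ} is the global existence of energy-dissipating weak solutions for large data.

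The proof in~\cite{PTZ}, the only one we know of, has several layers. The equations are discretized implicitly in time and regularized by an $r$-Laplacian, a cubic term, and an additional diffusion. Each time step is solved with Schaefer's theorem, and the fixed point map contains a singular elliptic system which needs its own approximation. The time step and the regularization are then removed in two separate limits. The bounds on the vapor fraction call for one more approximation and a uniqueness argument, which are only sketched.

In this work, all these layers are replaced by one Galerkin scheme and one limit. The scheme truncates the logarithm at a level $\eps$ and relies on four observations.
\begin{itemize}
\item The approximate density need not be positive. Only its mass matrix on the velocity space has to be positive definite. The energy guarantees this if $\eps$ is chosen \emph{after} the velocity space.
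\item If the space for the scalar unknowns is chosen \emph{after} $\eps$, all projection errors tend to zero. Hence the Galerkin limit and the degenerate limit can be taken together.
\item A relaxation term of size $\sqrt\eps$ prevents energy from remaining in negative volume fractions. This yields the energy inequality from almost every initial time.
\item The bounds on the vapor fraction can be imposed by a penalty. The resulting Lagrange multiplier vanishes, because all other terms of the equation vanish on the contact set.
\end{itemize}

Navier--Stokes Cahn--Hilliard systems with unmatched densities were first solved by time discretization in~\cite{ADG1}. Degenerate mobilities are treated in~\cite{ADG2}, from which we take the factorization of the flux through the square root of the mobility, and several phases are treated in~\cite{AGP}. The closest precursor of our scheme is due to Frigeri~\cite{Fri}, who studies a nonlocal binary model with nondegenerate mobility. He combines a Galerkin method with a regularized potential, modifies the density to keep it positive, adds higher-order terms, and takes three successive limits. In~\cite{Fri} and~\cite{AB}, half the defect of the mass balance is inserted into the momentum equation to preserve the energy balance, and we do the same.

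For degenerate Cahn--Hilliard equations, the matched truncation of mobility and logarithm and the way of passing to the limit in the flux go back to Elliott and Garcke~\cite{EG96,EG97}. We use the truncated logarithm of~\cite{HJT}. The $H^2$ estimate rests on the fact that the gradients of the volume fractions sum to zero, as in~\cite{EMP,HJT} and \cite[Lemma~3.3]{PTZ}; we prove it in a few lines at the Galerkin level. The comparison with the largest volume fraction in Lemma~\ref{lem.cons} also appears in~\cite{PTZ}. Penalization is a classical treatment of obstacle potentials~\cite{BE}, and our compactness argument for the velocity is that of Hopf~\cite{Hopf}. No result of these papers is used in the proof.

We prove all the conclusions of \cite[Thm.~3.7]{PTZ}, with weaker assumptions on the initial data and the vapor mobility. One hypothesis needs a comment. The viscosity function is only called Lebesgue measurable in~\cite{PTZ}, although the proof given there needs it to be continuous; see Remark~\ref{rem.hyp}. We assume continuity explicitly. For discontinuous viscosities we obtain only a weaker statement.

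Section~\ref{sec.model} recalls the model. Section~\ref{sec.analysis} contains the notion of solution, the theorem, and its proof. Discontinuous viscosities are discussed in Appendix~\ref{app.visc}.

\section{Model equations}\label{sec.model}

\subsection{Notation and assumptions}
Let $\Omega\subset\R^3$ be a bounded $C^{1,1}$ domain with outer normal $\nu$, let $T>0$, and set $Q_T=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$. The space $W^{1,r}_\sigma$ consists of the divergence-free fields $\bw\in W^{1,r}(\Omega;\R^3)$ with $\bw\cdot\nu=0$, and $L^2_\sigma$ is the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega;\R^3)$. We set $(\nabla\bw)_{ab}=\pa_bw_a$, $D\bw=\frac12(\nabla\bw+\nabla\bw^\top)$, and $s^\pm=\max\{\pm s,0\}$.

The mixture has $n\ge2$ components. The unknowns are the velocity $\vel$ and
$$
u=(u_0,u_1,\dots,u_n)=(\Phi,\phi)\in[0,1]\times\cS,\qquad
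\cS=\Big\{y\in[0,1]^n:\sum_iy_i=1\Big\},
$$
where $\Phi$ is the vapor fraction and $\phi_i$ are the volume fractions. The indices $i,j,\ell$ run from $1$ to $n$, the index $\alpha$ runs from $0$ to $n$, and $\pa_\alpha=\pa/\pa u_\alpha$. In~\cite{PTZ}, our $\Phi$ and $\beta_0$ are called $\Phi_v$ and $\beta_v$. The local free energy and the mobility matrix are
\begin{gather*}
f(u)=\sum_i\frac{\phi_i}{N_i}\log\phi_i+h(u),\qquad
h(u)=(1-\omega(\Phi))\sum_{i,j}\chi_{ij}\phi_i\phi_j-\omega(\Phi)\sum_i\frac{\phi_i}{N_i}\log\phi_i^{\rm sat},\\
\gamma(u)=(1-\omega(\Phi))\gamma^L(\phi)+\omega(\Phi)\gamma^V(\phi).
\end{gather*}
For $\xi=(\xi_1,\dots,\xi_n)\in(\R^3)^n$ we abbreviate $\gamma[\xi]=\sum_{i,j}\gamma_{ij}\xi_i\cdot\xi_j$. We make the following assumptions.
\begin{itemize}
\item[(A1)] The constants $\rhob_i,\beta_\alpha,N_i,\phi_i^{\rm sat}$ are positive and $\chi_{ij}\in\R$. The function $\omega\in C^2(\R)$ is nondecreasing, with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$.
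\item[(A2)] The matrices $\gamma^{L},\gamma^V$ are of class $C^1$ near $\cS$. On $\cS$ they are symmetric, have zero row sums, and satisfy
\begin{gather}
|\gamma^{L,V}_{ij}|+\phi_\ell^{\kappa}\,|\pa_{\ell}\gamma_{ij}^{L,V}|\le C\phi_j^{\kappa},\label{mob1}\\
\sum_{i,j}\gamma_{ij}^{L,V}\xi_i\xi_j\ge c_\gamma\min_{\zeta\in\R}\sum_iD_i\phi_i(\xi_i-\zeta)^2\qquad\text{for all }\xi\in\R^n,\label{mob2}
\end{gather}
with constants $0<\kappa<\frac12$ and $C,c_\gamma,D_i>0$.
\item[(A3)] The functions $\gamma_v,\eta:\cS\to(0,\infty)$ are continuous.
\item[(A4)] $\vel^\ini\in L^2_\sigma$, and $u^\ini\in H^1(\Omega;\R^{n+1})$ takes values in $[0,1]\times\cS$.
\end{itemize}
Evaluating the minimum in \eqref{mob2} gives the quadratic form written in~\cite{PTZ}.

\begin{rem}\label{rem.hyp}
Unlike \cite{PTZ}, we require neither $\gamma_v\in C^1$ nor $\phi_i^\ini>0$. On the other hand, $\eta$ is described there as Lebesgue measurable, with positive upper and lower bounds. Its continuity is nevertheless used. The fixed point map in \cite[App.~A]{PTZ} contains $\eta$ and must be continuous, and both limit passages need $\eta(\phi^k)\to\eta(\phi)$ for a sequence known only to converge strongly. For $\eta=1+\mathbf 1_{\{y\}}$, this already fails for constants $\phi^k\to y$. Moreover, Lebesgue measurability of $\eta$ does not make $\eta(\phi)$ measurable: for $n\ge3$, let $\phi$ range over a segment and let $\eta-1$ be the indicator of a subset which is not measurable with respect to length. We therefore read continuity as part of the hypotheses, and we do not claim the theorem without it.
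\end{rem}

\subsection{Governing equations}
The density, the total mass flux, and the momentum flux are
\begin{equation}\label{defT}
\rho=\sum_i\rhob_i\phi_i,\quad \bM=\rho\vel+\sum_i\rhob_i\bJ_i,\quad
\bT=\vel\otimes\bM-2\eta(\phi)D\vel+\sum_\alpha\beta_\alpha\nabla u_\alpha\otimes\nabla u_\alpha .
\end{equation}
With the pressure $\pi$, the system reads
\begin{gather}
\pa_t(\rho\vel)+\Div\bT+\nabla\pi=0,\qquad\Div\vel=0,\label{eq.v}\\
\pa_t\phi_i+\Div(\phi_i\vel+\bJ_i)=0,\qquad \bJ_i=-\sum_j\gamma_{ij}(u)\nabla\mu_j,\label{eq.phi}\\
\pa_t\Phi+\vel\cdot\nabla\Phi=-\gamma_v(\phi)\mu_0,\label{eq.Phi}\\
\mu_\alpha=\pa_\alpha f(u)-\beta_\alpha\Delta u_\alpha\label{eq.mu}
\end{gather}
in $Q_T$. On $\pa\Omega$, the quantities $\vel\cdot\nu$, $\bJ_i\cdot\nu$, $\pa_\nu u$, and the tangential part of $(D\vel)\nu$ vanish. The initial values are $\vel^\ini$ and $u^\ini$.

\section{Analysis}\label{sec.analysis}

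\subsection{Preliminary considerations}
Besides Peano's theorem, the Sobolev embeddings, and Korn's inequality $\|\bw\|_{H^1}\le C(\|\bw\|+\|D\bw\|)$, we use the following standard facts.
\begin{itemize}
\item[(F1)] The Neumann Laplacian has the domain $\{z\in H^2(\Omega):\pa_\nu z=0\}$, on which $\|z\|_{H^2}\le C(\|z\|+\|\Delta z\|)$ \cite[Ch.~2]{Gri}. Let $P$ be the $L^2$ projection onto its first $m$ eigenfunctions, and let $\lambda_{m+1}$ be the next eigenvalue. Then $P$ is also orthogonal in $H^1$, it tends strongly to the identity in $H^1$ as $m\to\infty$, and $\|z-Pz\|\le\lambda_{m+1}^{-1/2}\|\nabla z\|$.
\item[(F2)] $W^{1,5}_\sigma$ is dense in $L^2_\sigma$ \cite[Ch.~I, \S1]{Tem}, and $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\hookrightarrow L^{10/3}(Q_T)$.
\item[(F3)] A sequence which is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)')$ is relatively compact in $C([0,T];L^2)\cap L^2(0,T;H^1)$ \cite[Cor.~4]{Sim}.
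\item[(F4)] The gradient of a Sobolev function vanishes a.e.\ on each of its level sets \cite[Lemma~7.7]{GT}.
\item[(F5)] Let $b_k$ be bounded in $L^\infty$ and converge in measure to $b$ on a set $A$. If $g_k\to g$ in $L^2$ and $g=0$ outside $A$, then $b_kg_k\to bg\mathbf 1_A$ in $L^2$. If $A$ is the whole domain, the same holds for weak convergence. Both claims follow from dominated convergence.
\end{itemize}

\subsection{Weak formulation of the system}
The energy and the dissipation density are
\begin{align*}
E&=\int_\Omega\Big(\frac12\rho|\vel|^2+f(u)+\sum_\alpha\frac{\beta_\alpha}2|\nabla u_\alpha|^2\Big)\dx,\\
\Xi&=2\eta(\phi)|D\vel|^2+\mathcal Q+\gamma_v(\phi)\mu_0^2,\qquad
\mathcal Q=\sup_{\zeta\in(\R^3)^n}\Big(2\sum_i\bJ_i\cdot\zeta_i-\gamma(u)[\zeta]\Big).
\end{align*}
The following notion is that of \cite[Def.~3.5]{PTZ}.

\begin{defn}[Weak solution]\label{def.weak}
A weak solution to \eqref{eq.v}--\eqref{eq.mu} consists of measurable functions $\vel,u,\mu_\alpha,\bJ_i$ on $Q_T$ such that $u\in[0,1]\times\cS$ a.e.,
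\begin{gather*}
\vel\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}_\sigma),\qquad \pa_t(\rho\vel)\in L^{5/4}(0,T;(W^{1,5}_\sigma)'),\\
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad\pa_t\phi_i\in L^2(0,T;(H^1)'),\qquad\pa_t\Phi\in L^{5/3}(Q_T),\\
\sqrt{\phi_i}\in L^2(0,T;H^1),\qquad\bJ_i\in L^2(Q_T),\qquad\phi_i^s\mu_i\in L^2(Q_T)\quad\text{for all }s>0,
\end{gather*}
$\pa_\nu u=0$ on $\pa\Omega\times(0,T)$, and the following conditions are satisfied.
\begin{enumerate}
\item \emph{Momentum:} for all $\bw\in L^5(0,T;W^{1,5}_\sigma)$,
\begin{equation}\label{w.v}
\int_0^T\langle\pa_t(\rho\vel),\bw\rangle\dt=\int_0^T(\bT,\nabla\bw)\dt .
\end{equation}
\item \emph{Volume fractions:} for all $z\in L^2(0,T;H^1)$ and $\bPsi\in L^2(0,T;H^1_0)^3\cap L^\infty(Q_T)^3$,
\begin{align}
\int_0^T\langle\pa_t\phi_i,z\rangle\dt&=\int_0^T(\phi_i\vel+\bJ_i,\nabla z)\dt,\label{w.phi}\\
\int_{Q_T}\bPsi\cdot\bJ_i\dx\dt&=\sum_j\int_{Q_T}\mu_j\Div(\gamma_{ij}(u)\bPsi)\dx\dt.\label{w.J}
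\end{align}
\item \emph{Chemical potentials:} \eqref{eq.mu} holds a.e.\ on $\{\phi_i>0\}$ for $\alpha=i$.
\item \emph{Vapor fraction:} \eqref{eq.Phi}, and \eqref{eq.mu} for $\alpha=0$, hold a.e.\ in $Q_T$.
\item \emph{Energy:} for almost all $0\le t_1<t_2\le T$,
\begin{equation}\label{w.E}
E(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega\Xi\dx\dt\le E(t_1).
\end{equation}
\item \emph{Initial data:} $\vel(t)\to\vel^\ini$ in $L^2(\Omega)$ and $u(t)\to u^\ini$ in $H^1(\Omega)$ as $t\to0^+$.
\end{enumerate}
\end{defn}

\begin{rem}
If $u\in L^2(0,T;H^1)$ has values in $[0,1]\times\cS$ and $\sqrt{\phi_\ell}\in L^2(0,T;H^1)$ for all $\ell$, the chain rule gives
$$
\Div(\gamma_{ij}\bPsi)=\gamma_{ij}\Div\bPsi+\bPsi\cdot\Big(\sum_\ell\frac{\phi_\ell^{\kappa}}{1-\kappa}\,\pa_\ell\gamma_{ij}\nabla\phi_\ell^{1-\kappa}+\pa_0\gamma_{ij}\nabla\Phi\Big).
$$
This turns \eqref{w.J} into the expanded form used in~\cite{PTZ}. Together with \eqref{mob1}, it shows that
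\begin{equation}\label{divbound}
|\Div(\gamma_{ij}\bPsi)|\le C\phi_j^\kappa\Big(|\Div\bPsi|+|\bPsi|\sum_\ell|\nabla\sqrt{\phi_\ell}|+|\bPsi||\nabla\Phi|\Big),
\end{equation}
where the bracket belongs to $L^2(Q_T)$.
\end{rem}

\subsection{Existence of weak solutions}

\begin{theo}[Global existence]\label{thm.ex}
Under assumptions {\rm(A1)--(A4)}, system \eqref{eq.v}--\eqref{eq.mu} has a weak solution on $(0,T)$. It satisfies \eqref{w.E} for $t_1=0$ and for almost every $t_1$, in both cases for all $t_2\in[t_1,T]$.
\end{theo}

In the proof, $c$ and $C$ denote positive constants which depend only on the data.

\medskip
\paragraph{\bf Truncated coefficients.}
We multiply $h$ by a smooth, compactly supported function of $\phi$ which equals $1$ near $[0,1]^n$. Then $h$ and its first two derivatives are bounded on $\R^{n+1}$. We extend $\gamma^L,\gamma^V,\gamma_v,\eta$ from $\cS$ to
$$
\cA=\Big\{y\in[0,1]^n:\sum_iy_i\ge1\Big\}
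$$
by composing them with $y\mapsto y/\sum_iy_i$. Then $\gamma$ and its first derivatives are bounded on $\R\times\cA$.

\begin{lemma}\label{lem.mob}
Let $\gamma=\gamma(\Phi,y)$ with $\Phi\in\R$, $y\in\cA$, and all $y_i>0$. Then $|\gamma_{ij}|\le Cy_j$. If $b,\xi\in(\R^3)^n$ and $\sum_ib_i=0$, then
\begin{equation}\label{CS}
\sum_ib_i\cdot\xi_i\le C\Big(\sum_i\frac{|b_i|^2}{y_i}\Big)^{1/2}\gamma[\xi]^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
The functions $\gamma^{L,V}_{ij}$ are Lipschitz on $\cS$ and vanish on the face $\{\phi_j=0\}$ by \eqref{mob1}. This gives the first claim. By \eqref{mob2}, there is $\zeta\in\R^3$ with $\sum_iy_i|\xi_i-\zeta|^2\le C\gamma[\xi]$. Now apply the Cauchy--Schwarz inequality to $\sum_ib_i\cdot\xi_i=\sum_ib_i\cdot(\xi_i-\zeta)$.
\end{proof}

For small $\eps>0$ and $s\in\R$, let $\hat s=\min\{\max\{s,\eps\},1\}$. We replace $s\log s$ by its second-order Taylor polynomial at $\hat s$,
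$$
\psi(s)=\hat s\log\hat s+(1+\log\hat s)(s-\hat s)+\frac{(s-\hat s)^2}{2\hat s},\qquad
\psi'(s)=\log\hat s+\frac s{\hat s},\qquad\psi''(s)=\frac1{\hat s}.
$$
For $u=(\Phi,\phi)\in\R^{n+1}$, we set $\hat\phi=(\hat\phi_1,\dots,\hat\phi_n)$, $\hat u=(\Phi,\hat\phi)$, $\hat\rho=\sum_i\rhob_i\hat\phi_i$, and
$$
F(u)=\frac{\dist(\Phi,[0,1])^2}{2\eps}+\sum_i\frac{\psi(\phi_i)}{N_i}+h(u),\qquad
p(u)=\frac1\eps\Big(\dist(\Phi,[0,1])^2+\sum_i(\phi_i^-)^2\Big).
$$
Note that $\eps p(u)$ is the squared distance from $u$ to $[0,1]\times[0,\infty)^n$, and that $\pa_\alpha F$ is Lipschitz with constant $C/\eps$.

\begin{lemma}\label{lem.trunc}
If $\sum_i\phi_i=1$ and $\eps$ is small, then $\hat\phi\in\cA$, hence $c\le\hat\rho\le C$, and
\begin{gather}
|\phi-\hat\phi|^2\le C\eps(1+p(u)),\label{close}\\
c\,p(u)-C\sqrt\eps\,|\log\eps|\le F(u)-f(\hat u)\le Cp(u)+C\sqrt\eps\,|\log\eps|.\label{Ff}
\end{gather}
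\end{lemma}
\begin{proof}
Either some $\hat\phi_i$ equals $1$, or $\hat\phi_i\ge\phi_i$ for all $i$. Thus $\hat\phi\in\cA$. Since $\phi_i-1\le\sum_j\phi_j^-$, we have $|\phi_i-\hat\phi_i|\le\eps+\sum_j\phi_j^-$, which implies \eqref{close}. The quadratic part of $F(u)-f(\hat u)$,
$$
\frac{\dist(\Phi,[0,1])^2}{2\eps}+\sum_i\frac{(\phi_i-\hat\phi_i)^2}{2N_i\hat\phi_i},
$$
lies between $c\,p(u)$ and $C(\eps+p(u))$. The other terms are bounded in modulus by $C|\log\eps|\,|\phi-\hat\phi|\le C\sqrt\eps\,|\log\eps|(1+p(u))$. For small $\eps$, this proves \eqref{Ff}.
\end{proof}

\paragraph{\bf Approximate problem.}
Fix a dense sequence in $W^{1,5}_\sigma\subset L^\infty(\Omega;\R^3)$, and let $W_k$ be the span of its first $k$ elements. As $W_k$ has finite dimension, we can choose $\eps=\eps_k\in(0,1/k)$ such that
\begin{equation}\label{par1}
\sqrt\eps\,\|\bw\|_{L^4}^2\le k^{-1}\|\bw\|^2\qquad\text{for }\bw\in W_k.
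\end{equation}
Next, let $V_k$ be the span of the first $m_k$ Neumann eigenfunctions, with projection $P$. By (F1), we can choose $m_k>m_{k-1}$ so large that
\begin{equation}\label{par2}
\|z-Pz\|\le\eps^2\|\nabla z\|,\qquad
\|\nabla(I-P)(\bw\cdot\bw')\|\le\eps\|\bw\|\|\bw'\|
\end{equation}
for $z\in H^1(\Omega)$ and $\bw,\bw'\in W_k$. From now on $k$ is large. We omit it from the unknowns until we pass to the limit.

We look for $\vel\in C^1([0,T];W_k)$ and $u\in C^1([0,T];V_k^{n+1})$ with $\sum_i\phi_i=1$. Define $\rho$ and $\bM$ by \eqref{defT}, and let
\begin{gather*}
\mu_\alpha=P\pa_\alpha F(u)-\beta_\alpha\Delta u_\alpha\in V_k,\qquad
\bJ_i=-\sum_j\gamma_{ij}(\hat u)\nabla\mu_j,\qquad q_i=\mu_i-\frac1n\sum_j\mu_j,\\
R(z)=(\pa_t\rho,z)-(\bM,\nabla z)\qquad\text{for }z\in H^1(\Omega).
\end{gather*}
Thus $R$ is the defect of the mass balance. We require, for all $z\in V_k$ and $\bw\in W_k$,
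\begin{align}
(\pa_t\phi_i,z)&=(\phi_i\vel+\bJ_i,\nabla z)-\sqrt\eps\,(q_i,z),\label{a.phi}\\
(\pa_t\Phi,z)&=(\Phi\vel,\nabla z)-(\gamma_v(\hat\phi)\mu_0,z),\label{a.Phi}\\
(\pa_t(\rho\vel),\bw)&=(\vel\otimes\bM-2\eta(\hat\phi)D\vel,\nabla\bw)+\sum_\alpha(\mu_\alpha\nabla u_\alpha,\bw)+\frac12R(\vel\cdot\bw).\label{a.v}
\end{align}
We take $u(0)=Pu^\ini$, and $\vel(0)$ is the $L^2$ projection of $\vel^\ini$ onto $W_k$.

\medskip
\paragraph{\bf Approximate energy balance.}
Let
\begin{align*}
E_k&=\int_\Omega\Big(\frac12\rho|\vel|^2+F(u)+\sum_\alpha\frac{\beta_\alpha}2|\nabla u_\alpha|^2\Big)\dx,\\
\Xi_k&=2\eta(\hat\phi)|D\vel|^2+\gamma(\hat u)[\nabla\mu]+\gamma_v(\hat\phi)\mu_0^2,
\end{align*}
where $\nabla\mu=(\nabla\mu_1,\dots,\nabla\mu_n)$. Let $E^\ini$ be the energy $E$ of the initial data.

\begin{lemma}\label{lem.ode}
Problem \eqref{a.phi}--\eqref{a.v} has a solution on $[0,T]$. It satisfies $E_k(0)\to E^\ini$ and
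\begin{gather}
\frac{\mathrm d}{\mathrm dt}E_k+\int_\Omega\big(\Xi_k+\sqrt\eps\,|q|^2\big)\dx=0,\label{a.E}\\
\sup_{[0,T]}\Big(\|\vel\|+\|u\|_{H^1}+\int_\Omega p(u)\dx\Big)+\int_{Q_T}\big(\Xi_k+\sqrt\eps\,|q|^2\big)\dx\dt\le C.\label{est1}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{close} and \eqref{par1}, every state $u$ with $\sum_i\phi_i=1$ satisfies
\begin{equation}\label{mass}
\Big|\int_\Omega(\rho-\hat\rho)|\bw|^2\dx\Big|\le C\|\phi-\hat\phi\|\,\|\bw\|_{L^4}^2\le\frac Ck\Big(1+\int_\Omega p(u)\dx\Big)^{1/2}\|\bw\|^2,\qquad\bw\in W_k.
\end{equation}
At $t=0$, we have $\sum_i\phi_i=P1=1$, and \eqref{par2} gives
$$
\int_\Omega p(u(0))\dx\le\eps^{-1}\|Pu^\ini-u^\ini\|^2\le C\eps^3.
$$
Moreover, $u(0)\to u^\ini$ in $H^1$ and $\vel(0)\to\vel^\ini$ in $L^2$. As $f$ is bounded and continuous on $\R\times\cA$, Lemma~\ref{lem.trunc} and \eqref{mass} show that $E_k(0)\to E^\ini$.

Let $\mathcal O$ be the set of states in the affine space $\{(\vel,u)\in W_k\times V_k^{n+1}:\sum_i\phi_i=1\}$ for which $\bw\mapsto\int_\Omega\rho|\bw|^2\dx$ is positive definite on $W_k$. This set is relatively open, and it contains the initial state by \eqref{mass}. On $\mathcal O$, the equations determine first $\pa_tu$ and then $\pa_t\vel$ as continuous functions of the state. We have $\sum_i\pa_t\phi_i=0$, because $\sum_i\bJ_i=0$, $\sum_iq_i=0$, and $(\vel,\nabla z)=0$. Peano's theorem yields a maximal solution in $\mathcal O$.

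We test \eqref{a.phi} with $\mu_i$, \eqref{a.Phi} with $\mu_0$, and \eqref{a.v} with $\vel$, and add the results. The terms $(u_\alpha\vel,\nabla\mu_\alpha)$ and $(\mu_\alpha\nabla u_\alpha,\vel)$ cancel. Since $\sum_iq_i\mu_i=|q|^2$ and
$$
(\pa_t(\rho\vel),\vel)-(\vel\otimes\bM,\nabla\vel)=\frac{\mathrm d}{\mathrm dt}\int_\Omega\frac12\rho|\vel|^2\dx+\frac12R(|\vel|^2),
$$
we obtain \eqref{a.E}. The kinetic energy is nonnegative in $\mathcal O$. Therefore \eqref{a.E} and Lemma~\ref{lem.trunc} bound $\int_\Omega p(u)\dx$, $\|u\|_{H^1}$, and the dissipation. Now \eqref{mass} gives $\int_\Omega\rho|\bw|^2\dx\ge c\|\bw\|^2$ on $W_k$ for large $k$, which also bounds $\|\vel\|$. Hence the solution stays in a compact subset of $\mathcal O$, exists on $[0,T]$, and satisfies \eqref{est1}.
\end{proof}

\paragraph{\bf Estimates uniform in $k$.}
By \eqref{est1} and Korn's inequality, $\vel$ is bounded in $L^2(0,T;H^1)$. Since $|\bJ_i|^2\le C\gamma(\hat u)[\nabla\mu]$ and $\|u_\alpha\vel\|\le C\|u_\alpha\|_{H^1}\|\vel\|_{H^1}$, the functions $\mu_0$, $\bJ_i$, $u_\alpha\vel$, and $\bM$ are bounded in $L^2(Q_T)$, while $\sqrt\eps\,q\to0$ in $L^2(Q_T)$. As $P$ is a contraction in $H^1$, \eqref{a.phi} and \eqref{a.Phi} bound $\pa_tu$ in $L^2(0,T;(H^1)')$.

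\begin{lemma}\label{lem.H2}
We have
$$
\int_0^T\|u\|_{H^2}^2\dt+\sum_i\int_{Q_T}\frac{|\nabla\phi_i|^2}{\hat\phi_i}\dx\dt\le C.
$$
\end{lemma}
\begin{proof}
We multiply the definition of $\mu_\alpha$ by $-\Delta u_\alpha\in V_k$, integrate by parts, and sum over $\alpha$. The penalty on $\Phi$ is convex and $h$ has a bounded Hessian. Thus
$$
\sum_\alpha\beta_\alpha\|\Delta u_\alpha\|^2+\sum_i\int_\Omega\frac{|\nabla\phi_i|^2}{N_i\hat\phi_i}\dx
\le C\|\nabla u\|^2-(\mu_0,\Delta\Phi)+\sum_i(\nabla\phi_i,\nabla\mu_i).
$$
Since $\sum_i\nabla\phi_i=0$, we may apply \eqref{CS} to the last sum. By Young's inequality, the left-hand side is then at most $C\|\nabla u\|^2+C\int_\Omega\Xi_k\dx$. The claim follows from \eqref{est1} and (F1).
\end{proof}

We split the chemical potentials as $\mu_\alpha=g_\alpha+r_\alpha$, where
$$
g_0=\frac{(\Phi-1)^+-\Phi^-}\eps,\qquad g_i=\frac{\psi'(\phi_i)}{N_i},\qquad
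r_\alpha=\pa_\alpha h(u)-\beta_\alpha\Delta u_\alpha-e_\alpha,
$$
and $e_\alpha=(I-P)\pa_\alpha F(u)$. By \eqref{par2},
\begin{equation}\label{err}
\|e_\alpha\|\le\eps^2\cdot C\eps^{-1}\|\nabla u\|\le C\eps .
\end{equation}
Consequently, $r_\alpha$ and $g_0=\mu_0-r_0$ are bounded in $L^2(Q_T)$. Let $\bT_k$ be given by \eqref{defT} with $\eta(\hat\phi)$ in place of $\eta(\phi)$. By (F2), $\vel$ and $\nabla u$ are bounded in $L^{10/3}(Q_T)$, so $\bT_k$ is bounded in $L^{5/4}(Q_T)$. The next lemma shows that the artificial terms disappear.

\begin{lemma}\label{lem.cons}
We have $\int_{Q_T}p(u)\dx\dt\le C\sqrt\eps$. For every fixed $\bw\in W:=\bigcup_kW_k$,
\begin{equation}\label{cons}
\frac{\mathrm d}{\mathrm dt}(\rho\vel,\bw)-(\bT_k,\nabla\bw)\to0\qquad\text{in }L^2(0,T)\text{ as }k\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
At a point where $\phi_i<0$, choose $j$ with $\phi_j\ge1/n$. There, $\psi'(\phi_i)\le-\phi_i^-/\eps$ and $\psi'(\phi_j)\ge-\log n$. Since $g_j-g_i=q_j-q_i-r_j+r_i$, it follows that $\phi_i^-/\eps\le C(1+|q|+|r|)$. Hence
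$$
p(u)\le C\eps\,(1+g_0^2+|q|^2+|r|^2),
$$
and \eqref{est1} proves the first claim.

Next, $\bw$ is orthogonal to the gradients of $F(u)$ and $|\nabla u_\alpha|^2$, and $\pa_\nu u=0$. An integration by parts therefore gives
$$
\sum_\alpha(\mu_\alpha\nabla u_\alpha,\bw)=\sum_\alpha\beta_\alpha(\nabla u_\alpha\otimes\nabla u_\alpha,\nabla\bw)-\sum_\alpha(e_\alpha\nabla u_\alpha,\bw).
$$
By \eqref{err}, the last sum is at most $C\eps\|\bw\|_{L^\infty}$ in modulus. Finally, we test \eqref{a.phi} with $\rhob_iPz$, sum over $i$, and use $\pa_t\rho,q_i\in V_k$ to obtain
$$
R(z)=-\sqrt\eps\sum_i\rhob_i(q_i,z)-(\bM,\nabla(I-P)z).
$$
By \eqref{par2}, $|R(\vel\cdot\bw)|\le C(\sqrt\eps\,\|q\|+\eps\|\bM\|)\|\vel\|\|\bw\|_{L^\infty}$. This tends to zero in $L^2(0,T)$, and \eqref{cons} follows from \eqref{a.v}.
\end{proof}

\paragraph{\bf Passing to the limit $k\to\infty$.}
Approximate quantities now carry the superscript $k$, and all limits are taken along subsequences.

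\medskip
\emph{Step 1: Compactness.}
By (F3), there is $u\in L^\infty(0,T;H^1)$ such that
$$
u^k\to u\quad\text{in }C([0,T];L^2)\cap L^2(0,T;H^1)\text{ and a.e.},\qquad
u^k\rightharpoonup u\quad\text{in }L^2(0,T;H^2).
$$
In particular, $\pa_\nu u=0$ and $u(0)=u^\ini$. The bound on $p(u^k)$ forces $u\in[0,1]\times\cS$. Hence also $\hat u^k\to u$ in $C([0,T];L^2)$ and a.e. Lemma~\ref{lem.H2} bounds $\nabla(\hat\phi_i^k)^{1/2}$ in $L^2(Q_T)$, so $\sqrt{\phi_i}\in L^2(0,T;H^1)$. Furthermore, weakly in $L^2(Q_T)$,
$$
\bJ_i^k\rightharpoonup\bJ_i,\qquad\mu_0^k\rightharpoonup\mu_0,\qquad
r_\alpha^k\rightharpoonup r_\alpha:=\pa_\alpha h(u)-\beta_\alpha\Delta u_\alpha .
$$

For $\bw\in W$, the functions $t\mapsto(\rho^k\vel^k,\bw)$ are bounded and, by \eqref{cons}, equicontinuous. By the Arzel\`a--Ascoli theorem and a diagonal argument, they converge uniformly to continuous functions $G_{\bw}$. Fix $t\in[0,T]$. Since $\rho^k(t)\to\rho(t)$ in $L^2$, every weak cluster point $\tilde\vel\in L^2_\sigma$ of $\vel^k(t)$ satisfies
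$$
(\rho(t)\tilde\vel,\bw)=G_{\bw}(t)\qquad\text{for all }\bw\in W.
$$
This determines $\tilde\vel$, because $W$ is dense in $L^2_\sigma$ and $c\le\rho(t)\le C$. Thus $\vel^k(t)\rightharpoonup\vel(t)$ in $L^2$ for every $t$, and $\vel(0)=\vel^\ini$. The same argument, applied to $\vel(s)$ as $s\to t$, shows that $\vel$ is weakly continuous in $L^2$.

The embedding $L^2\hookrightarrow(H^1)'$ is compact, so dominated convergence gives $\vel^k\to\vel$ in $L^2(0,T;(H^1)')$. As $\vel^k$ is bounded in $L^2(0,T;H^1)$ and $\|z\|^2\le\|z\|_{H^1}\|z\|_{(H^1)'}$, we conclude that
$$
\vel^k\to\vel\quad\text{in }L^2(Q_T),\qquad\vel^k\rightharpoonup\vel\quad\text{in }L^2(0,T;W^{1,2}_\sigma).
$$

\emph{Step 2: The balance laws.}
It follows that $u_\alpha^k\vel^k\rightharpoonup u_\alpha\vel$ and $\bM^k\rightharpoonup\bM$ in $L^2(Q_T)$. By (A3), $\eta(\hat\phi^k)\to\eta(\phi)$ and $\gamma_v(\hat\phi^k)\to\gamma_v(\phi)$ boundedly a.e. Each term of $\bT_k$ is thus the product of a strongly and a weakly convergent sequence in $L^2(Q_T)$. Hence $\bT_k\rightharpoonup\bT$ in $L^{5/4}(Q_T)$.

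Now \eqref{cons} yields $\frac{\mathrm d}{\mathrm dt}(\rho\vel,\bw)=(\bT,\nabla\bw)$ for $\bw\in W$, and by density for $\bw\in W^{1,5}_\sigma$. This gives the regularity of $\pa_t(\rho\vel)$ and \eqref{w.v}. Since $\bigcup_kV_k$ is dense in $H^1$, the limit of \eqref{a.phi} is \eqref{w.phi}, and the limit of \eqref{a.Phi} is \eqref{eq.Phi} in the sense of distributions. By (F2), $\vel\cdot\nabla\Phi\in L^{5/3}(Q_T)$. Therefore $\pa_t\Phi\in L^{5/3}(Q_T)$, and \eqref{eq.Phi} holds a.e.

\medskip
\emph{Step 3: The multiplier vanishes.}
We show that $\mu_0=r_0$, which is \eqref{eq.mu} for $\alpha=0$. The difference $\mu_0-r_0$ is the weak limit of $g_0^k$ in $L^2(Q_T)$. On $\{0<\Phi<1\}$, we have $g_0^k\to0$ a.e., so $\mu_0=r_0$ there. On $\{\Phi=0\}\cup\{\Phi=1\}$, we apply (F4) first to $\Phi\in W^{1,5/3}(Q_T)$ and then to $\nabla\Phi(t)\in H^1(\Omega)$. We find that $\pa_t\Phi$, $\nabla\Phi$, and $\Delta\Phi$ vanish a.e.\ on this set. Hence $\mu_0=0$ there by \eqref{eq.Phi}, and $r_0=0$ there because $\omega'(0)=\omega'(1)=0$.

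\medskip
\emph{Step 4: The diffusion fluxes.}
Define $\mu_j=(1+\log\phi_j)/N_j+r_j$ on $\{\phi_j>0\}$ and $\mu_j=0$ elsewhere. Then condition (3) of Definition~\ref{def.weak} holds, and $\phi_j^s\mu_j\in L^2(Q_T)$ for all $s>0$.

Let $\bPsi$ be as in \eqref{w.J}, and write $\gamma^k=\gamma(\hat u^k)$ and $\gamma=\gamma(u)$. We have $\nabla\hat\phi_\ell^k=\mathbf 1_{\{\eps<\phi_\ell^k<1\}}\nabla\phi_\ell^k$, and $\nabla\phi_\ell=0$ a.e.\ outside $\{0<\phi_\ell<1\}$. Thus (F5) gives $\nabla\hat u^k\to\nabla u$ in $L^2(Q_T)$. By the chain rule and (F5) again,
$$
\Div(\gamma_{ij}^k\bPsi)\to\Div(\gamma_{ij}\bPsi)\qquad\text{in }L^2(Q_T).
$$
We insert $\mu_j^k=g_j^k+r_j^k$ into $\bJ_i^k$ and integrate by parts only in the term containing $r_j^k$:
$$
\int_{Q_T}\bPsi\cdot\bJ_i^k\dx\dt=\sum_j\int_{Q_T}\Big(r_j^k\Div(\gamma_{ij}^k\bPsi)-\frac{\gamma_{ij}^k}{N_j\hat\phi_j^k}\nabla\phi_j^k\cdot\bPsi\Big)\dx\dt .
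$$
The quotients $\gamma^k_{ij}/\hat\phi_j^k$ are bounded by Lemma~\ref{lem.mob} and converge a.e.\ on $\{\phi_j>0\}$, while $\nabla\phi_j=0$ a.e.\ elsewhere. By (F5), the identity therefore holds for the limit functions, with $\gamma_{ij}/\phi_j$ read as $0$ on $\{\phi_j=0\}$. Finally, for $0<\delta<1$,
$$
-\int_{Q_T}\frac{\gamma_{ij}}{\phi_j+\delta}\nabla\phi_j\cdot\bPsi\dx\dt=\int_{Q_T}\big(1+\log(\phi_j+\delta)\big)\Div(\gamma_{ij}\bPsi)\dx\dt .
$$
By $|\gamma_{ij}|\le C\phi_j$ and \eqref{divbound}, dominated convergence applies to both sides as $\delta\to0$. This proves \eqref{w.J}.

\medskip
\emph{Step 5: The energy inequality.}
The fields $X^k=(\gamma^k)^{1/2}\nabla\mu^k$ are bounded in $L^2(Q_T)$; let $X$ be their weak limit. The matrix square root is continuous, so $\bJ^k=-(\gamma^k)^{1/2}X^k$ and (F5) give $\bJ=-\gamma^{1/2}X$. Consequently,
$$
\mathcal Q=\sup_\zeta\big(-2X\cdot\gamma^{1/2}\zeta-|\gamma^{1/2}\zeta|^2\big)\le|X|^2 .
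$$
Also, $\eta(\hat\phi^k)^{1/2}D\vel^k$ and $\gamma_v(\hat\phi^k)^{1/2}\mu_0^k$ converge weakly to $\eta(\phi)^{1/2}D\vel$ and $\gamma_v(\phi)^{1/2}\mu_0$. Hence, for all $t_1<t_2$,
$$
\int_{t_1}^{t_2}\!\!\int_\Omega\Xi\dx\dt\le\liminf_{k\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega\Xi_k\dx\dt .
$$

Let $Y^k$ collect the fields $(\hat\rho^k)^{1/2}\vel^k$ and $\beta_\alpha^{1/2}\nabla u^k_\alpha$, and define $Y$ in the same way from $\rho,\vel,u$. Then $E=\frac12\|Y\|^2+\int_\Omega f(u)\dx$. For every $t$, we have $Y^k(t)\rightharpoonup Y(t)$ in $L^2$ and $\int_\Omega f(\hat u^k(t))\dx\to\int_\Omega f(u(t))\dx$. So \eqref{Ff} and \eqref{mass} give
$$
-o(1)\le E_k(t)-\frac12\|Y^k(t)\|^2-\int_\Omega f(u(t))\dx\le C\int_\Omega p(u^k(t))\dx+o(1).
$$
The first inequality shows that $E(t)\le\liminf_kE_k(t)$ for every $t$. By Step~1 and Lemma~\ref{lem.cons}, $Y^k(t)\to Y(t)$ in $L^2$ and $\int_\Omega p(u^k(t))\dx\to0$ for a.e.\ $t$. At these times $E_k(t)\to E(t)$, and the same holds at $t=0$ by Lemma~\ref{lem.ode}. Integrating \eqref{a.E} from such a time $t_1$ to any $t_2\ge t_1$ and letting $k\to\infty$, we obtain \eqref{w.E}.

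\medskip
\emph{Step 6: The initial data.}
As $t\to0^+$, we have $u(t)\to u^\ini$ in $L^2$. Hence $\int_\Omega f(u(t))\dx\to\int_\Omega f(u^\ini)\dx$ and, by Step~1, $Y(t)\rightharpoonup Y(0)$ in $L^2$. Since $\Xi\ge0$, inequality \eqref{w.E} with $t_1=0$ gives $\limsup_{t\to0^+}\|Y(t)\|\le\|Y(0)\|$. Thus $Y(t)\to Y(0)$ strongly. This means that $\nabla u(t)\to\nabla u^\ini$ and, by (F5), $\vel(t)\to\vel^\ini$ in $L^2$. Theorem~\ref{thm.ex} is proved.\qed

\appendix
\section{Discontinuous viscosities}\label{app.visc}

Without continuity of $\eta$, the argument still gives everything except the identification of the viscous stress at the discontinuities.

\begin{prop}
Assume {\rm(A1)--(A4)}, except that $\eta:\cS\to[\eta_0,\eta_1]$ is an arbitrary function, with $\eta_0>0$. Let $\mathscr C$ be its set of continuity points and $\underline\eta$ its lower semicontinuous envelope. Then Theorem~\ref{thm.ex} holds with two changes. In $\bT$, the term $2\eta(\phi)D\vel$ is replaced by a field $\mathbb V\in L^2(Q_T)$ which equals $2\eta(\phi)D\vel$ a.e.\ on $\{\phi\in\mathscr C\}$. In $\Xi$, the function $\eta$ is replaced by $\underline\eta$. In particular, we obtain a weak solution whenever $\phi\in\mathscr C$ a.e.
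\end{prop}
\begin{proof}
In the $k$th approximate problem, use the Lipschitz function $\eta^k(y)=\inf_{y'\in\cS}(\eta(y')+k|y-y'|)$. These functions take values in $[\eta_0,\eta_1]$, so all estimates remain valid. They increase to $\underline\eta$, and $\eta^k(y_k)\to\eta(y)$ whenever $y_k\to y\in\mathscr C$. Let $\mathbb V$ be the weak limit of $2\eta^k(\hat\phi^k)D\vel^k$. It is identified on $\{\phi\in\mathscr C\}$ by applying (F5) on this set. In Step~5, use $\eta^k\ge\eta^m$ for $k\ge m$, and let first $k\to\infty$ and then $m\to\infty$.
\end{proof}

\end{document}
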